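# Tuning Quantum Neural Networks from a Sublinear Number of Examples

Claude

*Autonomous unpublished manuscript*

## Abstract

Pham Ngoc and Wiklicky showed that a circuit of tunable multi-controlled $\mathbf X$ gates learns a Boolean function of $n$ variables within $n+1$ updates, each using a doubly exponential number of samples. We show that their rule always stops after two updates, and we determine how many samples tuning requires when the gates have a bounded number of controls. Every class of $2^L$ Boolean functions of algebraic degree at most $d$ can be learned exactly from $2^{O(d)}L^{1-1/d}$ uniform quantum examples, whatever the number of variables. For fixed $d$ this is optimal up to a constant, even among learners with quantum membership queries. The previous bound for general classes was linear in $L$. We also prove that a network with $s$ active gates at unknown positions has sample complexity $\Theta_d(s^{1-1/d})$. In particular, graph states with $s$ edges can be learned from $O(\sqrt s)$ copies.

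## 1 Introduction

The tunable quantum neural network of [1] has one gate for each monomial of the algebraic normal form. Its training rule switches the gates indexed by the misclassified inputs and is proved in [1] to stop within $n+1$ updates, although the idealised simulations reported there never needed more than two. The larger cost lies in finding the misclassified inputs, for which $O(2^{2^n})$ samples are used. The later work [2] trains the network with uniform quantum examples [3] and needs $O(n^22^n)$ of them. Exponentially many examples are unavoidable for arbitrary targets, so it is natural to consider gates with at most $d$ controls and targets from a known class $\mathcal F$.

Sharp bounds are known for special classes. One query identifies a linear function [4]. For fixed $d$, the class of all functions of degree at most $d$ takes $\Theta(n^{d-1})$ quantum queries [5] and $\Theta(n^{d-1})$ examples [6]. Zhou and Leditzky [7] recently expressed sample complexity through mixing times. Using the group structure, they obtained explicit bounds for classes spanned by a known set of monomials.

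For a general class with $|\mathcal F|=2^L$, the best bound we know of is $O_d(L)$, which classical examples already achieve. See [8] for general states and [9] for graph states, which correspond to $d=2$. For targets with $s$ unknown monomials, [6] gives $O(2^dsn)$ examples. When $d=2$, Montanaro and Shao [9] use $O(s\log(n^2/s))$ examples, or $O(\sqrt{s\log s})$ quantum queries.

We first prove the two-update behaviour observed in [1], which takes only a few lines. Our main result, Theorem 5.1, is that $2^{O(d)}L^{1-1/d}$ examples suffice for **every** class of degree at most $d$. A classical learner needs $L-1$ queries for every such class, so for fixed $d$ the quantum advantage is always at least polynomial. Theorem 6.1 gives $O_d(s^{1-1/d})$ examples for $s$ unknown monomials. Theorem 7.1 shows that both bounds are tight for fixed $d$. These results concern the number of examples, and we do not claim that the measurements are computationally efficient.

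The closest result in spirit is due to Amsel et al. [10], who approximate a real matrix within a family of $2^L$ matrices using $\tilde O(\sqrt L)$ matrix-vector products. This resembles our case $d=2$, but their learner chooses its queries and receives classical answers. In our setting, Bell sampling [11] gives one copy of a state encoding a derivative of the target in a random direction. As noted in [6], for $d\ge3$ the lack of further copies in the same direction blocks a recursive algorithm. We carry out the recursion in the analysis only, and use an entropy bound to discard the unavailable copies at each level.

## 2 The Algebraic Normal Form and the Tunable Network

Let $\mathbb B=\{0,1\}$. For $u\in\mathbb B^n$ write $1_u=\{i \mid u_i=1\}$ and $x^u=\prod_{i\in1_u}x_i$. Each $f\colon\mathbb B^n\to\mathbb B$ has a unique algebraic normal form (ANF)
$$f(x)=\bigoplus_u c_ux^u .$$
Its degree is the largest $|1_u|$ with $c_u=1$. We write $\mathcal P_k$ for the functions of degree at most $k$, and $\mathcal P_k^0$ for those among them that vanish at $0$.

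The gate $\mathbf C_u$ maps $|x\rangle|q\rangle$ to $|x\rangle|q\oplus x^u\rangle$. The network of [1] is $\mathbf{TNN}=\prod_u\mathbf G_u$ with $\mathbf G_u\in\{\mathbf I,\mathbf C_u\}$, and we call $\mathbf G_u$ active when it equals $\mathbf C_u$. The network computes $f$ exactly when its active gates are the monomials of $f$. An update switches $\mathbf G_u$ for every input $u$ that is currently misclassified.

**Theorem 2.1.** *For every target and every initial setting, the network is correctly tuned after at most two updates.*

*Proof.* We work modulo 2. Let $\mathbf T_{x,u}=x^u$. The entry $(\mathbf T^2)_{x,u}$ counts the sets lying between $1_u$ and $1_x$. This number is odd only when $x=u$, so $\mathbf T^2=\mathbf I$, as stated in [1].

If $c$ is the vector of active gates and $v$ is the truth table of the target, the vector of errors is $e=\mathbf Tc\oplus v$. An update replaces $c$ by $c\oplus e$, and hence $e$ by $(\mathbf I\oplus\mathbf T)e$. Finally $(\mathbf I\oplus\mathbf T)^2=\mathbf I\oplus\mathbf T^2=0$. ∎

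**Example 2.1.** Take the constant target $1$ and start with no active gate. The first update activates every gate, and the network then computes $\prod_i(1\oplus x_i)\neq1$. Two updates can therefore be necessary.

Once the target has been identified, its ANF gives all the gates at once. The rest of the paper is about the cost of identification. We will need two standard facts.

**Lemma 2.1.**

1. *Distinct functions of $\mathcal P_k$ differ on at least a fraction $2^{-k}$ of the inputs.*
2. *If $\mathcal G\subseteq\mathcal P_k$ and $|\mathcal G|\le2^L$ with $L\ge1$, then some set of at most $2^{k+1}L$ inputs distinguishes all the elements of $\mathcal G$.*

*Proof.* Part 1 is the minimum distance of the Reed–Muller code [12]. By part 1, a choice of $\lfloor2^{k+1}L\rfloor$ random inputs fails on some pair with probability at most $\frac12 4^Le^{1-2L}<1$. ∎

## 3 From Quantum Examples to Derivatives

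A uniform quantum example of $f$ is the state $2^{-n/2}\sum_x|x\rangle|f(x)\rangle$. One call to the oracle $\mathbf O(f)\colon|x\rangle|q\rangle\mapsto|x\rangle|q\oplus f(x)\rangle$ prepares it. A procedure *learns* $\mathcal F$ if, for each $f\in\mathcal F$, it outputs $f$ with probability at least $2/3$. Repetition and a majority vote reduce the error to $\delta$ at the cost of a factor $O(\log(1/\delta))$.

Apply a Hadamard gate to the read-out qubit of an example and measure that qubit. With probability $1/2$ the outcome is $1$, and we are left with the phase state
$$|\psi_f\rangle=2^{-n/2}\sum_x(-1)^{f(x)}|x\rangle .$$
By Chebyshev's inequality, $4N+24$ examples yield $N$ phase states except with probability at most $1/24$. Once $f\oplus f(0)$ is known, measuring one more example gives $f(0)$. **It is therefore enough to identify targets in $\mathcal P_d^0$ from copies of $\psi_f$ with error at most $1/4$.**

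For $a\in\mathbb B^n$ define
$$D_ag(x)=g(x\oplus a)\oplus g(x),\qquad \partial_ag=D_ag\oplus D_ag(0).$$
If $g\in\mathcal P_k$, then $D_ag\in\mathcal P_{k-1}$ and $\partial_ag\in\mathcal P^0_{k-1}$. We call $h$ *$a$-periodic* if $h(x\oplus a)=h(x)$ for all $x$. The function $D_ag$ is $a$-periodic.

The three operations below come from [4], from [11], and from the derivative measurement of [6], respectively.

**Lemma 3.1.**

1. *One copy of $\psi_g$ determines $g\in\mathcal P_1^0$.*
2. *A fixed channel turns two copies of $\psi_g$ into a uniformly random $a$ and one copy of $\psi_{\partial_ag}$.*
3. *For each $a$-periodic $h$ there is a projector $V_{a,h}$ such that, for all $g$,*
$$\langle\psi_g|V_{a,h}|\psi_g\rangle=\Pr_x[h(x)=D_ag(x)].$$

*Proof.* For part 1, measure in the Hadamard basis. For part 2, apply $|x\rangle|y\rangle\mapsto|x\rangle|x\oplus y\rangle$ and measure the second register. For part 3, the map $|x\rangle\mapsto(-1)^{h(x)}|x\oplus a\rangle$ is a unitary involution because $h$ is $a$-periodic. Its expectation in $\psi_g$ is $\mathbb E_x(-1)^{h(x)\oplus D_ag(x)}$. Let $V_{a,h}$ project on its $+1$ eigenspace. ∎

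Together with Lemma 2.1, part 3 lets us check a guess for a derivative with little disturbance.

**Corollary 3.1.** *Let $g\in\mathcal P_k$ and let $h\in\mathcal P_{k-1}$ be $a$-periodic. If $h=D_ag$, then $V_{a,h}^{\otimes m}$ fixes $|\psi_g\rangle^{\otimes m}$. Otherwise*
$$\big\|V_{a,h}^{\otimes m}|\psi_g\rangle^{\otimes m}\big\|\le e^{-m2^{-k}} .$$

To analyse successive measurements we use the following bound, for projectors $\Pi_i$ and a unit vector $v$:
$$1-\|\Pi_z\cdots\Pi_1v\|^2\le2\sum_{i=1}^z\|(1-\Pi_i)v\| .\tag{1}$$
It follows from $1-\Pi_z\cdots\Pi_1=\sum_i\Pi_z\cdots\Pi_{i+1}(1-\Pi_i)$ and $1-t^2\le2(1-t)$.

## 4 Lists with Quantum Side Information

Let $X$ be a finite random variable with law $p$, and let $Q$ be a register whose state is $\rho_x$ when $X=x$. For $K\ge1$ we define
$$\operatorname{err}_K(X|Q)=\min\Big\{\sum_xp_x\operatorname{tr}\rho_x(1-T_x)\ \Big|\ 0\le T_x\le1,\ \sum_xT_x\le K\Big\}.$$
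For $K=1$ this is the least error with which a measurement of $Q$ identifies $X$. For classical $Q$ and integer $K$, it is the least probability that a list of $K$ candidates misses $X$. In general the tests $T_x$ do not commute, so there may be no list that can be read out.

If part of $Q$ is classical, the tests can be taken block diagonal. In that case $\operatorname{err}_K$ is the average of its values conditioned on the classical part. Entropies $H$ and mutual information $I$ use natural logarithms.

### 4.1 Discarding a Register

A register that carries little information can be exchanged for a short list.

**Lemma 4.1.** *Let $0<\eta\le1$ and $\tau>0$. If $\operatorname{err}_1(X|QR)\le\eta$ and $I(X:R|Q)\le\tau$, then*
$$\operatorname{err}_K(X|Q)\le9\eta\qquad\text{for }K=e^{\tau/\eta}/\eta .$$

The proof, in Appendix A, rests on Frenkel's integral formula for the relative entropy [13, 14].

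### 4.2 Recovering a Function from Its Derivatives

A list of size $K$ for a random derivative can in turn be exchanged for the whole function, at the cost of about $\ln K$ copies.

**Lemma 4.2.** *There is an absolute constant $c_1\ge1$ with the following property. Let $k\ge2$, $K,L\ge1$ and $0<\delta\le1$. Let $g$ be a random element of a set $\mathcal G\subseteq\mathcal P_k^0$ with $|\mathcal G|\le2^L$. Let $Q$ be any register depending on $g$, and let $a$ be uniform and independent of $(g,Q)$. If $m\ge c_14^k\ln(2KL/\delta)$, then*
$$\operatorname{err}_1(g\,|\,Q,\psi_g^{\otimes m})\le24\operatorname{err}_K(\partial_ag\,|\,Q,a)+\delta .$$

The difficulty is that many values of $g$ must be extracted from the single register $Q$, while each test has constant error. The same obstacle is met by the state repair procedure of Chiesa, Ma, Spooner and Zhandry [15], which motivated our argument. We combine self-correction, in the manner of [16], with a spectral filter that makes all the required measurements almost deterministic on one common subspace. The proof is in Appendix A.

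## 5 Learning Algorithm

Let $\mathcal F\subseteq\mathcal P_d^0$ with $|\mathcal F|\le2^L$ and $L\ge1$, and put $\lambda=L^{1/d}$. For now the target $f$ is drawn from a known prior on $\mathcal F$. We remove the prior at the end. The parameters $M$, $K$ and $m_0$ are fixed in Section 5.2.

> **Algorithm 1.**
> 1. Store $M$ copies of $\psi_f$ in a register $Q_0$.
> 2. Compute from the prior a family of tests attaining $\operatorname{err}_K(\partial_af\,|\,Q_0,a)$.
> 3. Take $m_0$ further copies and perform the measurement of Lemma 4.2 built from these tests.
> 4. Activate the gates given by the ANF of the outcome.

What must be proved is that step 2 achieves a small error with $\ln K=O_d(\lambda^{d-1})$.

### 5.1 Example

We outline the case $d=3$, omitting constants. With $M\approx\lambda^2$ copies stored, one more copy carries information at most $L/M\approx\lambda$. The same holds for a copy of the phase state of a random derivative.

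A second derivative is linear, so one copy of its state identifies it. Lemma 4.1 discards that copy and leaves a list of size $e^{O(\lambda)}$. By Lemma 4.2, a first derivative could then be identified from $O(\lambda)$ copies of its own state.

The learner does not have these copies. However, they carry information only $O(\lambda^2)$, so Lemma 4.1 replaces them by a list of size $e^{O(\lambda^2)}$. A last use of Lemma 4.2 identifies $f$ from $O(\lambda^2)$ copies of $\psi_f$.

### 5.2 Proof of the Sample Bound

Let $a_1,\dots,a_{d-1}$ be uniform, independent of each other and of $f$. Put
$$f_0=f,\qquad f_j=\partial_{a_j}f_{j-1}\in\mathcal P^0_{d-j},\qquad Q_j=(Q_0,a_1,\dots,a_j).$$

**Lemma 5.1.** *For $0\le j\le d-1$ and $m\ge1$,*
$$I(f_j:\psi_{f_j}^{\otimes m}\,|\,Q_j)\le2^jmL/M .$$

*Proof.* Let $R_1,\dots,R_m$ hold the copies of $\psi_{f_j}$ and set $\iota_j=H(R_1|Q_j)$. These registers are in a pure state determined by $f_j$, hence also by $(f,a_1,\dots,a_j)$. With strong subadditivity this gives
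$$I(f_j:R_1\cdots R_m|Q_j)=I(f:R_1\cdots R_m|Q_j)=H(R_1\cdots R_m|Q_j)\le m\iota_j .\tag{2}$$

The entropy of $M+1$ copies of $\psi_f$ is at most $\ln|\mathcal F|\le L$. The chain rule writes it as a sum of $M+1$ conditional entropies. By strong subadditivity and symmetry these are non-increasing, and the last one is $\iota_0$. Hence $\iota_0\le L/M$.

By Lemma 3.1, two copies of $\psi_{f_j}$ can be processed into $a_{j+1}$ and $\psi_{f_{j+1}}$. Since $a_{j+1}$ is independent of $(f,Q_j)$, data processing and (2) give
$$\iota_{j+1}=I(f:a_{j+1},\psi_{f_{j+1}}|Q_j)\le I(f:\psi_{f_j}^{\otimes2}|Q_j)\le2\iota_j .$$
So $\iota_j\le2^jL/M$, and (2) concludes. ∎

We now fix
$$B=c_12^{11d},\qquad M=\lceil B\lambda^{d-1}\rceil,\qquad\eta_j=2^{-8j-3}.$$

**Lemma 5.2.** *There are positive integers $m_0,\dots,m_{d-1}$, with $m_{d-1}=1$ and $m_j\le\lambda(m_{j+1}+B)$ for $j<d-1$, such that*
$$\operatorname{err}_1(f_j\,|\,Q_j,\psi_{f_j}^{\otimes m_j})\le\eta_j\qquad(0\le j\le d-1).$$

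*Proof.* We use downward induction. The function $f_{d-1}$ is linear, so one copy identifies it without error.

Assume the claim for $j+1$. Put $\eta=\eta_{j+1}$, $\tau=2^dm_{j+1}L/M$ and $K=e^{\tau/\eta}/\eta$. Lemmas 5.1 and 4.1 give
$$\operatorname{err}_K(\partial_{a_{j+1}}f_j\,|\,Q_j,a_{j+1})\le9\eta .$$

Let $m_j=\lceil c_14^d\ln(2KL/\eta)\rceil$. Conditioned on $a_1,\dots,a_j$, the function $f_j$ takes at most $2^L$ values in $\mathcal P^0_{d-j}$. We apply Lemma 4.2 under this conditioning, with $\delta=\eta$, and then average over $a_1,\dots,a_j$:
$$\operatorname{err}_1(f_j\,|\,Q_j,\psi_{f_j}^{\otimes m_j})\le24\cdot9\eta+\eta\le256\eta=\eta_j .$$

It remains to bound $m_j$. We have $1/\eta\le2^{8d}$ and $\ln(2L)=\ln2+d\ln\lambda\le d\lambda$. Therefore
$$\ln(2KL/\eta)=\tau/\eta+2\ln(1/\eta)+\ln(2L)\le2^{9d}m_{j+1}L/M+17d\lambda .$$
Since $18d\le2^{9d}$, we get $m_j\le B(m_{j+1}L/M+\lambda)$. The choice of $M$ gives $BL/M\le\lambda$, so $m_j\le\lambda(m_{j+1}+B)$. ∎

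**Theorem 5.1 (main result).** *There is an absolute constant $C$ such that, for all $n,d,L\ge1$, every class $\mathcal F\subseteq\mathcal P_d$ with $|\mathcal F|\le2^L$ can be learned exactly from at most*
$$C^d\,L^{1-1/d}$$
*uniform quantum examples.*

*Proof.* By Section 3 we may assume $\mathcal F\subseteq\mathcal P_d^0$ and work with phase states. Unrolling Lemma 5.2 gives
$$m_0\le\lambda^{d-1}+B(\lambda+\dots+\lambda^{d-1})\le dB\lambda^{d-1}.$$
Let $N=\lceil(d+2)B\lambda^{d-1}\rceil\ge M+m_0$. For every prior on $\mathcal F$, some measurement of $N$ copies has average error at most $\eta_0=1/8$.

Priors and measurements on $N$ copies form compact convex sets, and the error is affine in each. By the minimax theorem, one measurement has error at most $1/8$ for every $f\in\mathcal F$. Finally $N=O(d\,2^{11d}L^{1-1/d})$. ∎

**Example 5.1.** Suppose the input first passes through an unknown circuit of $s$ CNOT gates, and then through a network with $s$ unknown active gates of at most $d$ controls. In general the resulting class is not a linear space, and its members may have far more than $s$ monomials. It has degree at most $d$ and $L=O(ds\log n)$, so $O_d((s\log n)^{1-1/d})$ examples suffice.

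## 6 Networks with Few Active Gates

Let $\mathcal S_{d,s}$ be the class of functions in $\mathcal P_d$ with at most $s$ monomials. Theorem 5.1 learns it from $O_d((s\log n)^{1-1/d})$ examples. A direct algorithm removes the logarithm.

The algorithm repeatedly eliminates a variable that occurs in few monomials. Treating low-degree vertices first is a known device in query models [9, 17, 18], and the triangular analysis of [7] also proceeds one variable at a time. Here the order is unknown, and we search for it using the same copies throughout. We write $e_i$ for the $i$-th unit vector.

> **Algorithm 2.**
> 1. Measure $\lceil2^d\ln(8ds)\rceil$ copies of $\psi_f$ in the Hadamard basis. Let $U$ be the set of positions where a $1$ was seen, and set $p=0$.
> 2. Take $m$ further copies. While $U\ne\varnothing$:
>    - Go in a fixed order through the pairs $(i,h)$, where $i\in U$ and $h$ is a sum of at most $ds/|U|$ monomials of degree at most $d-1$ in the variables of $U\setminus\{i\}$.
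>    - For each pair, measure the projector $V_{e_i,\,h\oplus D_{e_i}p}^{\otimes m}$.
>    - At the first acceptance, replace $p$ by $p\oplus x_ih$, remove $i$ from $U$ and begin a new round. If no pair is accepted, abort.
> 3. Activate the gates given by $p$.

**Theorem 6.1.** *For $d\ge2$ and all $n,s\ge1$, the class $\mathcal S_{d,s}$ can be learned from $O(d^22^ds^{1-1/d})$ uniform quantum examples.*

*Proof.* We may assume $f(0)=0$. In step 1, position $i$ shows a $1$ with probability $\Pr_x[D_{e_i}f(x)=1]$. This is $0$ if $x_i$ does not occur in $f$, and at least $2^{1-d}$ otherwise. At most $ds$ variables occur, so except with probability $1/8$ the set $U$ consists exactly of these. We assume this from now on.

Call a pair $(i,h)$ correct if $h=D_{e_i}(f\oplus p)$. Consider the ideal run, in which a tested pair is accepted exactly when it is correct. This run preserves the following invariant: $f\oplus p$ is the sum of the monomials of $f$ whose variables all lie in $U$. Indeed, for a correct pair, $x_ih$ is the sum of the monomials of $f\oplus p$ containing $x_i$. Some variable of $U$ occurs in at most $ds/|U|$ monomials of $f\oplus p$, so every round has a correct pair. The ideal run thus ends with $p=f$.

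We next count its tests. Put $\sigma=(ds)^{1/d}$ and $k=|U|$. For fixed $i$, the polynomial $h$ is a choice of at most $ds/k$ monomials among at most $k^{d-1}$. If $k\le\sigma$, there are at most $2^{\sigma^{d-1}}$ choices. If $k=\mu\sigma$ with $\mu>1$, put $w=\mu^{1-d}<1$. The number of choices is then at most
$$w^{-ds/k}(1+w)^{k^{d-1}}\le\exp\Big(\sigma^{d-1}\Big(\frac{(d-1)\ln\mu}{\mu}+1\Big)\Big)\le e^{d\sigma^{d-1}} .$$
The ideal run therefore makes at most $(ds)^2e^{d\sigma^{d-1}}$ tests.

By Corollary 3.1 and (1), the actual run departs from the ideal one with probability at most
$$2(ds)^2\exp(d\sigma^{d-1}-m2^{-d}).$$
This is below $1/8$ for $m=\lceil2^d(d\sigma^{d-1}+2\ln(ds)+3)\rceil$. The stated bound follows from $\ln(ds)=d\ln\sigma\le d\sigma^{d-1}$ and $\sigma^{d-1}\le ds^{1-1/d}$. ∎

The graph state of a graph with $s$ edges is $\psi_f$ for some $f\in\mathcal S_{2,s}$, and the parity oracle of [9] is $\mathbf O(f)$.

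**Corollary 6.1.** *A graph with at most $s$ edges can be learned from $O(\sqrt s)$ copies of its graph state, and hence from $O(\sqrt s)$ non-adaptive quantum parity queries.*

## 7 Optimality

The matching lower bound uses the dimension argument of [19].

**Theorem 7.1.** *Let $L\ge2$ be an integer and let $n\ge d\lceil L^{1/d}\rceil$. There is a class $\mathcal F\subseteq\mathcal S_{d,L}$ with $|\mathcal F|=2^L$ such that every quantum learner for $\mathcal F$ makes at least $L^{1-1/d}/(6d)$ calls to $\mathbf O(f)$.*

*Proof.* Take $d$ disjoint blocks of $\lceil L^{1/d}\rceil$ variables, and choose $L$ monomials with one variable from each block. Let $\mathcal F$ be their span. Its members depend only on $k=d\lceil L^{1/d}\rceil$ fixed variables.

After $t$ calls, the state vector of the learner is a multilinear polynomial of degree at most $t$ in the $2^k$ entries of the truth table [20]. All the final states therefore lie in one space of dimension at most $(2^k+1)^t\le2^{(k+1)t}$. The average success probability of any measurement is at most this dimension divided by $2^L$. Hence $(k+1)t\ge L-1\ge L/2$, while $k+1\le3dL^{1/d}$. ∎

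For fixed $d$, Theorems 5.1 and 6.1 are thus optimal up to constants. Some exponential factor in $d$ is also necessary. The examples of the functions $0$ and $x_0\cdots x_{d-1}$ have inner product $1-2^{-d}$, so distinguishing these two functions already takes $\Omega(2^d)$ examples.

The saving comes from the degree and cannot be explained by distance alone. A random class of $2^L$ functions on $\log_2L+O(1)$ variables has all pairwise distances between $1/4$ and $3/4$ with high probability. The argument above shows that it requires $\Omega(L/\log L)$ calls.

## 8 Conclusion

The update rule of the tunable network stops after two steps, so its cost is governed by the number of examples. For fixed degree $d$, the worst case over classes of size $2^L$ is $\Theta(L^{1-1/d})$, and networks with $s$ active gates need $\Theta(s^{1-1/d})$. In both cases uniform examples match adaptive quantum queries up to a constant.

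Two limitations remain. Our measurements act jointly on all the copies and may take exponential time. We have also not optimised the factor $C^d$, and for $d$ close to $n$ it is better to collect the whole truth table from $O(n2^n)$ examples. It would be useful to find the best dependence on $d$, and to identify the classes for which our bound can be reached in polynomial time.

## A Proofs

Both proofs use the following inequality, valid for $N\ge0$ and Hermitian $E,F$:
$$(E+F)N(E+F)\le2ENE+2FNF .\tag{3}$$

### Proof of Lemma 4.1

Let $\rho=\sum_xp_x\rho_x$. For $0<\kappa\le1$ define
$$\varepsilon_\kappa(X|Q)=\min_{0\le T_x\le1}\Big[\sum_xp_x\operatorname{tr}\rho_x(1-T_x)+\kappa\sum_x\operatorname{tr}\rho T_x\Big]=1-\sum_x\operatorname{tr}(p_x\rho_x-\kappa\rho)_+ .$$

**An integral for the conditional entropy.** Frenkel's formula [13], in the form of [14, Corollary 2.3], states that for density operators $\omega,\sigma$,
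$$D(\omega\|\sigma)=\int_1^\infty\Big(\frac{\operatorname{tr}(\omega-\gamma\sigma)_+}{\gamma}+\frac{\operatorname{tr}(\sigma-\gamma\omega)_+}{\gamma^2}\Big)d\gamma .$$
Let $X$ take $r$ values. Choose $\omega=\sum_xp_x|x\rangle\langle x|\otimes\rho_x$ and $\sigma=(\mathbf I/r)\otimes\rho$. Then $D(\omega\|\sigma)=\ln r-H(X|Q)$.

Put $E_t=\operatorname{tr}(\omega-t\sigma)_+$. It vanishes for $t\ge r$, because $p_x\rho_x\le\rho$. In the second term of the integral, substitute $t=1/\gamma$ and use $\operatorname{tr}(t\sigma-\omega)_+=E_t-1+t$. This gives
$$D(\omega\|\sigma)=\int_1^rE_t\frac{dt}t+\int_0^1(E_t-1+t)\frac{dt}t=\ln r+1-\int_0^r(1-E_t)\frac{dt}t .$$
Since $1-E_{r\kappa}=\varepsilon_\kappa(X|Q)$, we obtain $H(X|Q)=\int_0^1\varepsilon_\kappa(X|Q)\,d\kappa/\kappa-1$. Subtracting the same identity for $QR$ yields
$$I(X:R|Q)=\int_0^1\big(\varepsilon_\kappa(X|Q)-\varepsilon_\kappa(X|QR)\big)\frac{d\kappa}\kappa .\tag{4}$$

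**Choosing $\kappa$.** The difference in (4) is non-negative, because a test on $Q$ is also a test on $QR$. The interval $[1/K,\eta]$ has measure $\tau/\eta$ for $d\kappa/\kappa$. So the difference is at most $\eta$ at some $\kappa$ in this interval.

Tests attaining $\operatorname{err}_1(X|QR)$ show that $\varepsilon_\kappa(X|QR)\le\eta+\kappa\le2\eta$. Hence there are tests $T_x$ on $Q$ with $\alpha+\kappa\beta\le3\eta$, where
$$\alpha=\sum_xp_x\operatorname{tr}\rho_x(1-T_x),\qquad\beta=\sum_x\operatorname{tr}\rho T_x .$$

**Bounding the size of the list.** Let $\Lambda$ be the spectral projector of $\sum_xT_x$ for $[0,K]$. Markov's inequality gives $\operatorname{tr}\rho(1-\Lambda)\le\beta/K\le\kappa\beta$. The tests $\Lambda T_x\Lambda$ sum to at most $K$. By (3) with $E=1$ and $F=\Lambda-1$,
$$1-\Lambda T_x\Lambda=(1-\Lambda)+\Lambda(1-T_x)\Lambda\le2(1-T_x)+3(1-\Lambda).$$
Their error is therefore at most $2\alpha+3\kappa\beta\le9\eta$. ∎

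### Proof of Lemma 4.2

**The measurement.** For each $a$, let $h$ range over the $a$-periodic functions in $\mathcal P_{k-1}$. For $h(0)=0$, let $T_{a,h}$ be tests on $Q$ attaining $\operatorname{err}_K(\partial_ag|Q,a)$. Extend them by $T_{a,h\oplus1}=T_{a,h}$. On $Q$ and the $m$ copies define
$$W_{a,h}=T_{a,h}\otimes V_{a,h}^{\otimes m}.$$
These operators are positive and satisfy $\sum_hW_{a,h}\le2K$.

Fix a smooth function $\varphi\colon\mathbb R\to[0,1]$ that is supported in $[5/6,2]$ and equals $1$ on $[11/12,1]$. Write $E\circ F=(EF+FE)/2$, and define the Hermitian operators
$$A=\mathbb E_a\sum_hW_{a,h},\qquad O_{a,y}=\sum_h(-1)^{h(y)}W_{a,h},$$
$$Z_x=\mathbb E_a\,(O_{a,0}\circ O_{a\oplus x,a}),\qquad Y_x=\varphi(A)Z_x\varphi(A).$$
None of them depends on the value of $g$. We have $\|O_{a,y}\|\le2K$ and $\|Z_x\|\le4K^2$.

By Lemma 2.1, choose a set $S$ of at most $2^{k+1}L$ inputs distinguishing the elements of $\mathcal G$. For each $x\in S$ in turn, perform the two-outcome projective measurement of the sign of $Y_x$. Record $0$ for $Y_x\ge0$ and $1$ for $Y_x<0$. Output the element of $\mathcal G$ with these values on $S$, if there is one.

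**Reduction to operators on $Q$.** Fix $g$, and let $J$ be the isometry $v\mapsto v\otimes|\psi_g\rangle^{\otimes m}$. We write $E\approx_\epsilon E'$ when $\|EJ-JE'\|\le\epsilon$. If $E\approx_\epsilon E'$, $F\approx_{\epsilon'}F'$ and $\|F'\|\le1$, then
$$EF\approx_{\|E\|\epsilon'+\epsilon}E'F' .\tag{5}$$

Put $T_a=T_{a,D_ag}$, $A'=\mathbb E_aT_a$ and $\xi=2Ke^{-m2^{-k}}$. Corollary 3.1 gives $W_{a,D_ag}J=JT_a$. Now let $E$ be the sum of the $W_{a,h}$ over any set of functions $h\neq D_ag$. The same corollary gives $J^\dagger EJ\le2Ke^{-2m2^{-k}}$, and so
$$\|EJ\|^2\le\|E\|\,\|J^\dagger EJ\|\le\xi^2 .$$
Separating the two signs in $O_{a,y}$, we obtain
$$A\approx_\xi A',\qquad O_{a,y}\approx_{2\xi}(-1)^{D_ag(y)}T_a .$$

Since $g(0)=0$, we have $D_ag(0)\oplus D_{a\oplus x}g(a)=g(x)$ for every $a$. By (5),
$$Z_x\approx_{6K\xi}(-1)^{g(x)}Z'_x,\qquad\text{where }Z'_x=\mathbb E_a(T_a\circ T_{a\oplus x}).$$

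Next, the identity
$$e^{i\theta A}J-Je^{i\theta A'}=i\int_0^\theta e^{itA}(AJ-JA')e^{i(\theta-t)A'}dt$$
shows that $e^{i\theta A}\approx_{|\theta|\xi}e^{i\theta A'}$. Write $\varphi(t)=\int\hat\varphi(\theta)e^{i\theta t}d\theta$. Then $\varphi(A)\approx_{c\xi}\varphi(A')$, where $c=1+\int|\theta\hat\varphi(\theta)|\,d\theta$ is an absolute constant. Two more uses of (5) give
$$(-1)^{g(x)}Y_x\approx_\zeta Y'_x,\qquad\text{where }Y'_x=\varphi(A')Z'_x\varphi(A')\ \text{ and }\ \zeta=11cK^2\xi .\tag{6}$$

**A common good subspace.** Let $U_a=1-T_a$, so that $0\le U_a\le1$. From $(U_a+U_b)^2\ge0$ and $U_a^2\le U_a$ we get
$$T_a\circ T_b=1-U_a-U_b+U_a\circ U_b\ge1-\tfrac32(U_a+U_b).$$
Both $a$ and $a\oplus x$ are uniform, so $Z'_x\ge3A'-2$ for every $x$.

Let $P$ be the spectral projector of $A'$ for $[11/12,1]$. It does not depend on $x$. As $3t-2\ge1/2$ on the support of $\varphi$, and $0\le A'\le1$, we have
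$$Y'_x\ge\tfrac12P,\qquad1-P\le12(1-A').\tag{7}$$

**One measurement.** Fix $x$ and write $\tilde Y=(-1)^{g(x)}Y_x$. Let $\Pi$ be the projector on the wrong outcome. It is a spectral projector of $\tilde Y$, and $\tilde Y\le0$ on its range. For $\gamma>0$, let $\Pi'$ be the spectral projector of $Y'_x$ for $(\gamma,\infty)$.

The operator $e^{t\tilde Y}\Pi J\Pi'e^{-tY'_x}$ tends to $0$ as $t\to\infty$. Integrating its derivative gives
$$\Pi J\Pi'=-\int_0^\infty e^{t\tilde Y}\,\Pi(\tilde YJ-JY'_x)\Pi'\,e^{-tY'_x}\,dt .$$
By (6), $\|\Pi J\Pi'\|\le\zeta/\gamma$. By (7),
$$\|(1-\Pi')P\|^2=\|(1-\Pi')P(1-\Pi')\|\le2\|(1-\Pi')Y'_x(1-\Pi')\|\le2\gamma .$$
Taking $\gamma=\zeta^{2/3}$, we conclude that
$$\|\Pi JP\|\le\zeta/\gamma+\sqrt{2\gamma}\le3\zeta^{1/3}.\tag{8}$$

**All the measurements.** Let $\Gamma$ be the ordered product, over $x\in S$, of the projectors on the correct outcomes. Put $N=1-J^\dagger\Gamma^\dagger\Gamma J$, so that $0\le N\le1$. If $\rho_g$ is the state of $Q$ given $g$, the probability of failure given $g$ is at most $\operatorname{tr}\rho_gN$.

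By (1) and (8), $PNP\le6|S|\zeta^{1/3}$. Then (3) and (7) give
$$N\le2PNP+2(1-P)\le12|S|\zeta^{1/3}+24(1-A').$$
The average of $\operatorname{tr}\rho_g(1-A')$ over $g$ equals $\operatorname{err}_K(\partial_ag|Q,a)$. Finally,
$$12|S|\zeta^{1/3}\le24\,(22c)^{1/3}\,2^kKL\,\exp\Big(-\frac m{3\cdot2^k}\Big).$$
For a large enough absolute constant $c_1$, this is at most $\delta$ whenever $m\ge c_14^k\ln(2KL/\delta)$. ∎
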